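\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sing}{\mathfrak{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Two Primes and Thirteen Powers of Two,\\ Without Zero-Density Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A theorem of Linnik \cite{Lin} asserts that, for some fixed $K$, all large
even integers are sums of two primes and $K$ powers of 2. Gallagher
\cite{Gal} shortened the proof, and Liu, Liu and Wang \cite{LLW} obtained
the first unconditional numerical value, $K=54000$. Small values were
first published by Heath-Brown and Puchta \cite{HP}. Our purpose is to
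give a short proof of their two theorems.

\begin{theorem}
If $N$ is even and large enough, then
$N=p+p'+2^{\nu_1}+\cdots+2^{\nu_{13}}$ for some primes $p,p'$ and positive
integers $\nu_i$.
\end{theorem}
\begin{theorem}
On the Generalized Riemann Hypothesis (GRH), the same holds with $7$ in
place of $13$.
\end{theorem}

Theorem 2 was found independently by Pintz and Ruzsa \cite{PR1}, who later
reached $K=8$ unconditionally \cite{PR2}. After further progress by
Johnston and Trudgian \cite{JT}, Li and Liu \cite{LL} have obtained $K=6$,
and $K=5$ on GRH. We make no attempt to match these values.

The hard part of the unconditional proofs is the treatment of major arcs
whose denominators run up to a power of $N$. In \cite{HP} this takes
several zero-density theorems, including log-free ones, and the zero-free
regions of Vinogradov and of Iwaniec. The papers \cite{PR2,JT,LL} rest
instead on Pintz's explicit formula for the major arcs. One could now
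appeal to the zero-free half-plane announced in \cite{OA}, but that lies
deeper still.

We shall dispense with this part of the argument. For Theorem 1 our major
arcs have denominators at most a power of $\log N$, and no zero of an
$L$-function appears. We use three textbook theorems on primes: the
Siegel--Walfisz theorem (\ref{SW}), the upper bound sieve (\ref{sieve}),
and Vinogradov's estimate (\ref{Vin}). For Theorem 2 we add the classical
conditional estimate (\ref{GRH}). The numerical work uses an inequality of
Rosser and Schoenfeld and the first digits of the twin prime constant, and
can be checked on a pocket calculator.

Write $e(x)=\exp(2\pi ix)$ and
\[S(\alpha)=\sum_{p\le N}e(\alpha p)\log p,\qquad
t_\ell(\alpha)=\frac1\ell\sum_{0\le\nu<\ell}e(2^\nu\alpha).\]
Put $L=[\log_2(N/\log N)]$ and $Y=L^{15000}$, and let $M$ be the least
integer with
\begin{equation}\label{M}
2^{M/50}\ge YL^{12}.
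\end{equation}
Thus $Y$ and $2^M$ are bounded by fixed powers of $\log N$. The sums
\[T(\alpha)=t_L(2\alpha),\qquad T_-(\alpha)=t_M(2\alpha),\qquad
T_+(\alpha)=t_M(2^{L-M+1}\alpha)\]
are the averages of $e(2^\nu\alpha)$ over $1\le\nu\le L$, over the $M$
smallest of these $\nu$, and over the $M$ largest. For $R\ge1$ let
$\MM(R)$ consist of the points
\[\alpha=\frac aq+\beta,\qquad q\le R,\quad (a,q)=1,\quad
|\beta|\le\frac{R}{qN},\]
taken modulo 1. We prove the two theorems together, choosing
\[\begin{array}{llll}
K=13,& V=T^9T_-T_+,& P=(\log N)^A & \mbox{for Theorem 1,}\\
K=7,& V=T^5,& P=N^{1/4} & \mbox{for Theorem 2,}
\end{array}\]
where $A$ is a large constant. The major arcs are $\MM=\MM(P)$, and $\mm$
is their complement. The integral
\[J=\int_0^1S(\alpha)^2T(\alpha)^2V(\alpha)e(-\alpha N)\,d\alpha\]
is a weighted count of representations with exactly $K$ powers of 2, so it
is enough to show that $J>0$.

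As usual one needs to know that $t_\ell$ is seldom large. Call a set
$\delta$-spaced if its points are at least $\delta$ apart modulo 1.
\begin{lemma}\label{LD}
Let $(\lambda,E)$ be one of the pairs
\[(0.2,\ 0.02),\qquad(0.725,\ 0.5004),\qquad(0.83,\ 0.6255).\]
Then $\meas\{x\in[0,1]:|t_\ell(x)|\ge\lambda\}\ll2^{-E\ell}$. Moreover, if
$H\ge2^\ell$, any $H^{-1}$-spaced set contains $O(H2^{-E\ell})$ points $x$
with $|t_\ell(x)|\ge\lambda$.
\end{lemma}
The proof, in \S7, uses no new idea. The exponential moment method, and the
positivity argument which removes the phase, come from \cite[\S7]{HP},
where the method is credited to Ball. The concavity argument which takes
the place of their machine computation appears in Li and Liu
\cite[\S5]{LL}.

The step which we believe to be new is in \S5. Apart from logarithms,
Vinogradov's estimate gives $|S|^2\ll N^2/Q$ near a fraction with
denominator of size $Q$. An arc of length $1/N$ there may contribute $N/Q$
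to $J$, whereas the main term has order $N$. We can therefore afford rather
fewer than $Q$ such arcs, out of about $Q^2$. Now doubling permutes the
fractions with odd denominator, and from this we deduce that $T$ is large
at only $O(Q^{0.9992})$ of them. This does not help when the denominator is
nearly a power of 2, or on the outer parts of an arc with small
denominator. Those two cases correspond to primes in progressions modulo
$2^j$ and to primes in short intervals, and the factors $T_-$ and $T_+$ are
there to dispose of them. The combination of Farey spacing with blocks of
digits is familiar from work on the digits of primes, for example that of
Bourgain \cite{Bou} and Maynard \cite{May}.

The rest of the scheme, in \S\S3, 4 and 6, is that of \cite{HP}, which
builds in turn on the work of Gallagher and of Liu, Liu and Wang. We give
these steps in full, and quote no result from those papers.

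The constant $A$ has to satisfy two lower bounds, one in \S2 and one in
\S5. We always suppose that $N$ is large in terms of $A$, and implied
constants may depend on $A$ unless we say otherwise.

\section{The Major Arcs}

For $\alpha=a/q+\beta$ with $(a,q)=1$ we put
\[v(\beta)=\sum_{1\le m\le N}e(\beta m),\qquad
\Delta=S(\alpha)-\frac{\mu(q)}{\phi(q)}v(\beta).\]
The Siegel--Walfisz theorem, in the form given by Vaughan
\cite[Lemma 3.1]{Vau}, states that
\begin{equation}\label{SW}
\Delta\ll N\exp(-c\sqrt{\log N})\qquad
(q\le(\log N)^A,\ |\beta|\le(\log N)^A/N)
\end{equation}
with a constant $c>0$. On GRH one has
\begin{equation}\label{GRH}
\Delta\ll\{qN(1+N|\beta|)\}^{1/2}N^{o(1)}\qquad
(q\le N^{1/2},\ |\beta|\le N^{-1/2}).
\end{equation}
This goes back to Hardy and Littlewood; see Baker and Harman
\cite[Lemma 12]{BH} and Goldston \cite{Gol}.

Let $n$ be even, with $0<n\le N$, and consider
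\[I_1(n)=\int_{\MM}S(\alpha)^2e(-\alpha n)\,d\alpha,\qquad
I_2(n)=\int_{\MM}|S(\alpha)|^2e(-\alpha n)\,d\alpha.\]
Both are real, because $\MM=-\MM$. With $c_q(n)$ denoting Ramanujan's sum,
the singular series is
\[\sing(n)=\sum_{q=1}^\infty\frac{\mu^2(q)c_q(n)}{\phi(q)^2}=2C_0h(n),\]
where
\[C_0=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)=0.6601\ldots,\qquad
h(n)=\prod_{p|n,\ p>2}\frac{p-1}{p-2}.\]
A comparison of Euler factors shows that, for any positive even $n$,
\begin{equation}\label{phi}
C_0\frac n{\phi(n)}\le\sing(n)\le\frac n{\phi(n)}.
\end{equation}

The arcs making up $\MM$ are disjoint and have total length at most
$2P^2/N$. On each of them $q(1+N|\beta|)\le2P$. Hence (\ref{SW}) or
(\ref{GRH}), as appropriate, gives $\int_{\MM}|\Delta|^2\ll NL^{-3}$. Since
$\int_0^1|S|^2\ll NL$, Cauchy's inequality allows us to replace $S$ by
$\mu(q)v(\beta)/\phi(q)$ in $I_1$ and $I_2$ at a cost $O(N/L)$.

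The sum over $a$ now produces $c_q(n)$. As $v(\beta)\ll|\beta|^{-1}$ for
$|\beta|\le\frac12$, extending the integral over $\beta$ to this range
changes it by $O(qN/P)$. The completed integrals equal $n-1$ and $N-n$
respectively. We then complete the sum over $q$. It follows that $I_1(n)$
and $I_2(n)$ differ from $(n-1)\sing(n)$ and $(N-n)\sing(n)$ by $O(N/L)$
plus at most an absolute constant times $NZ$, where
\[Z=\sum_{q=1}^\infty\frac{\mu^2(q)|c_q(n)|}{\phi(q)^2}
\min\Big(1,\frac qP\Big).\]

To bound $Z$ we use Rankin's trick with $\sigma=1/\log\log N$. In both
cases $P\ge(\log N)^A$, so that
$\min(1,q/P)\le(q/P)^\sigma\le e^{-A}q^\sigma$. Thus
\[Z\ll e^{-A}\prod_{p|n}\Big(1+\frac{p^\sigma}{p-1}\Big)
=e^{-A}\frac n{\phi(n)}\prod_{p|n}\Big(1+\frac{p^\sigma-1}p\Big).\]
The last product is bounded. Indeed $p^\sigma-1\le2\sigma\log p$ for
$p\le\log N$, and $\sum_{p\le\log N}(\log p)/p\ll1/\sigma$. The other prime
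factors of $n$ number $O(\log N)$, and each has $p^{\sigma-1}\le e/\log N$.
By (\ref{phi}) we obtain $Z\ll e^{-A}\sing(n)$, with a constant independent
of $A$. Since $\sing(n)>1$, we have proved the following.
\begin{lemma}\label{major}
If $A$ is large enough then, for all even $n$ with $0<n\le N$,
\[I_1(n)\ge(n-0.001N)\sing(n),\qquad I_2(n)\ge(0.999N-n)\sing(n).\]
\end{lemma}

\section{Averaging the Singular Series}

On multiplying out $T^2V$, we see that the contribution of $\MM$ to $J$ is
the mean of $I_1(n)$ over the numbers
\[n=N-2^{\nu_1}-\cdots-2^{\nu_K},\]
each exponent running over its own range. These $n$ are even, and
$n=N+O(N/\log N)$. Lemma \ref{major} therefore gives
$I_1(n)\ge1.996\,C_0Nh(n)$.

We have $h(n)=\sum_{d|n}k(d)$, where $k(d)=\prod_{p|d}(p-2)^{-1}$ for odd
square-free $d$, and $k(d)=0$ otherwise. We keep only the terms
$d=1,3,5,7,11,13,15$. The proportion of choices of the exponents for which
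$d|n$ is
\[\frac1d\sum_{a=0}^{d-1}T(a/d)^2V(a/d)e(-aN/d)
\ge\frac1d\Big(1-\sum_{a=1}^{d-1}|T(a/d)|^7\Big).\]
As $N\to\infty$, the sum $T(a/d)$ tends to the mean of $e(2^\nu a/d)$ over
a period. Let $r$ be the denominator of $a/d$ in lowest terms. For
$r=3,5,11,13$ this mean is $-1/(r-1)$, since 2 is a primitive root. For
$r=7$ it is $(-1\pm\sqrt{-7})/6$, and for $r=15$ it is
$(1\pm\sqrt{-15})/8$. All these values have modulus at most $\frac12$. The
mean of $h(n)$ is thus at least
\[\sum_{d\le15}\frac{k(d)}d\Big(1-\frac{d-1}{128}\Big)+o(1)
=1.4553\ldots+o(1).\]
As $1.996\times1.455>2.9$, we arrive at our lower bound.
\begin{lemma}\label{main}
We have
\[\int_{\MM}S(\alpha)^2T(\alpha)^2V(\alpha)e(-\alpha N)\,d\alpha
\ge2.9\,C_0N.\]
\end{lemma}

\section{The Mean Square on the Minor Arcs}

The sieve bound of Bombieri and Davenport (see Halberstam and Richert
\cite[Theorem 3.11]{HR}) states that
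\begin{equation}\label{sieve}
\#\{p\le N:\ p+n\mbox{ is prime}\}\le(4+o(1))\sing(n)\frac N{(\log N)^2},
\end{equation}
uniformly for even $n$ with $0<n\le N$. Take $n=2^\nu-2^{\nu'}$ with
$1\le\nu'<\nu\le L$. Then (\ref{sieve}) bounds
$\int_0^1|S|^2e(-\alpha n)\,d\alpha$ by $(4+o(1))\sing(n)N$. Subtracting
$I_2(n)$, and using Lemma \ref{major}, we get
\[\int_{\mm}|S(\alpha)|^2e(\pm\alpha n)\,d\alpha\le3.002\,\sing(n)N
=6.004\,C_0Nh(2^{\nu-\nu'}-1).\]
For odd $d$ let $\ep(d)$ be the order of 2 modulo $d$. Then
\[\sum_{1\le j<\nu}h(2^j-1)
=\sum_{d\ {\rm odd}}k(d)\Big[\frac{\nu-1}{\ep(d)}\Big]\le C_2(\nu-1),
\qquad C_2=\sum_{d\ {\rm odd}}\frac{k(d)}{\ep(d)}.\]
We now expand $|T|^2$. The diagonal terms contribute at most
$L^{-1}\sum_{p\le N}(\log p)^2$, which is $(\log2+o(1))N$, and so
\begin{equation}\label{ms}
\int_{\mm}|S(\alpha)T(\alpha)|^2d\alpha\le\{6.004\,C_0C_2+\log2+o(1)\}N.
\end{equation}

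Machine computation shows that $C_2=1.936\ldots$ (see \cite[\S1]{PT}). We
need only $C_2<2.22$, which can be proved by hand on the lines of
\cite[\S5]{HP}. Put
\[\kappa(j)=\sum_{\ep(d)=j}k(d),\qquad s(x)=\sum_{j\le x}\kappa(j),\]
so that $C_2=\int_1^\infty s(x)x^{-2}dx$. Factorizing $2^j-1$ for $j\le11$
gives the table
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\kappa(j)&1&1&\frac15&\frac23&\frac1{29}&\frac15&\frac1{125}&\frac8{45}&
\frac6{355}&\frac{23}{87}&\frac{109}{1827}
\end{array}\]
from which
\[\int_1^{12}s(x)\frac{dx}{x^2}
=\sum_{j\le11}\kappa(j)\Big(\frac1j-\frac1{12}\Big)=1.5283\ldots.\]
For $x\ge12$, each $d$ with $\ep(d)\le x$ divides
$m=2\prod_{x/2<j\le x}(2^j-1)$, and
\[8\le\log m\le\{1+(x+1)(3x+1)/8\}\log2\le0.3x^2.\]
Rosser and Schoenfeld \cite[Theorem 15]{RS} show that
$m/\phi(m)\le e^\gamma y+2.51/y$ for $m\ge3$, where $y=\log\log m$ and
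$\gamma$ is Euler's constant. This bound increases with $y$ when $y\ge2$.
Hence (\ref{phi}) yields
\[s(x)\le h(m)\le\frac1{1.32}
\Big\{e^\gamma\log(0.3x^2)+\frac{2.51}{\log43.2}\Big\}\le2.7\log x-1.12.\]
The range $x\ge12$ therefore contributes at most
$\{2.7(1+\log12)-1.12\}/12<0.691$ to $C_2$, and $C_2<2.22$ follows. Since
$6.004\times2.22+C_0^{-1}\log2<14.38$, we deduce from (\ref{ms}) the next
result.
\begin{lemma}\label{mean}
We have
\[\int_{\mm}|S(\alpha)T(\alpha)|^2d\alpha\le14.4\,C_0N.\]
\end{lemma}

\section{The Set $\EE$}

Lemma \ref{mean} will deal with the part of $\mm$ lying outside
\[\EE=\{\alpha:\ |V(\alpha)|>0.201\}.\]
This section concerns Theorem 1 only. Its aim is to show that $\EE$ takes
up very little of $\MM(R)$ once $R\ge P$. Each factor of $V=T^9T_-T_+$ has
modulus at most 1, and $(5/6)^9<0.2$, so that
\begin{equation}\label{three}
|T(\alpha)|\ge5/6,\qquad|T_-(\alpha)|\ge0.2,\qquad|T_+(\alpha)|\ge0.2
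\qquad(\alpha\in\EE).
\end{equation}

Let $\FF(Q)$ be the set of fractions modulo 1 whose denominator is odd and
at most $Q$. It is $Q^{-2}$-spaced, has at most $Q^2$ elements, and is
permuted by $x\mapsto2x$.
\begin{lemma}\label{Farey}
Uniformly for $1\le Q\le N^{1/2}$ and real $\eta$, we have
\[\#\{x\in\FF(Q):\ |T(x+\eta)|\ge5/6\}\ll Q^{0.9992}.\]
\end{lemma}

For the proof, let $u$ be the least positive integer for which
$H=2^{5u}\ge Q^2$. Then $H\le32Q^2$ and $4u\le L$. Cut $\{1,\ldots,L\}$ into
blocks of consecutive integers, the $i$-th block having first element $j_i$
and length $\ell_i\in[4u,8u]$. This expresses $T$ as a weighted mean
\[T(x+\eta)=\sum_i\frac{\ell_i}Lt_{\ell_i}(x_i),\qquad
x_i=2^{j_i}(x+\eta).\]
For each $i$, as $x$ runs over $\FF(Q)$, the point $x_i$ runs once over a
translate of $\FF(Q)$. This translate is $H^{-1}$-spaced.

Say that the $i$-th block is large at $x$ if $|t_{\ell_i}(x_i)|\ge0.83$. If
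$\ell_i\le5u$, then by Lemma \ref{LD} the number of $x$ at which this
happens is
\[\ll H2^{-0.6255\times4u}=H^{0.4996}.\]
If $\ell_i>5u$ we discard all but the first $5u$ terms of the block. When
the block is large, what remains satisfies
\[|t_{5u}(x_i)|\ge\frac{0.83\ell_i-(\ell_i-5u)}{5u}
\ge1-0.17\times\frac85>0.725.\]
By Lemma \ref{LD} the number of such $x$ is again
$O(H2^{-0.5004\times5u})=O(H^{0.4996})$.

Finally, if $|T(x+\eta)|\ge5/6$, the weights $\ell_i/L$ of the blocks which
are large at $x$ must add up to at least $5/6-0.83=1/300$. Summing over
$x$, we see that the number of these points is
$\ll\sum_i(\ell_i/L)H^{0.4996}\ll Q^{0.9992}$. This proves Lemma
\ref{Farey}.

\medskip
Now let $P\le R\le2N^{2/5}$, and let $\alpha=a/q+\beta$ be a point of
$\MM(R)$. Write $q=2^jr$ with $r$ odd, and let $Q$ be the power of 2 with
$Q/2<r\le Q$. By the Chinese Remainder Theorem we have, modulo 1,
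\[\alpha=x+\frac b{2^j}+\beta,\qquad x\in\FF(Q),\quad0\le b<2^j,\quad
|\beta|\le B=\frac{2R}{2^jQN}.\]
There are $O(L^2)$ possible pairs $(j,Q)$, and $Q\le N^{1/2}$ for all of
them. The points of $\EE$ arising from one pair have measure at most
\[G=\sum_{x\in\FF(Q)}\ \sum_{0\le b<2^j}\ \int_{-B}^B
\mathbf{1}_{\EE}\Big(x+\frac b{2^j}+\beta\Big)\,d\beta.\]
We claim that
\begin{equation}\label{G}
G\ll2^jQBL^{-12}=2RN^{-1}L^{-12}.
\end{equation}
There are three cases, one for each inequality in (\ref{three}).

If $Q>Y$ we fix $b$ and $\beta$, and sum over $x$ by Lemma \ref{Farey}. This
gives $G\ll2^jQ^{0.9992}B$, and (\ref{G}) follows because
$Y^{0.0008}=L^{12}$.

If $Q\le Y$ and $j>M$ we fix $x$ and $\beta$. As $b$ varies, $2\alpha$ runs
twice over a $2^{1-j}$-spaced set. Lemma \ref{LD}, with $H=2^{j-1}\ge2^M$,
shows that $|T_-(\alpha)|\ge0.2$ for $O(2^j2^{-M/50})$ values of $b$. Hence
$G\ll2^jQ^2B2^{-M/50}$, and (\ref{G}) follows from (\ref{M}).

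If $Q\le Y$ and $j\le M$ we fix $x$ and $b$. The quantity $2^{2M}YN2^{-L}$
is bounded by a power of $\log N$ which does not depend on $A$, so we may
choose $A$ to make it at most $P$. Then
\[B\ge\frac P{2^MYN}\ge2^{M-L},\]
and $2^{M-L}$ is a period of $T_+$. By Lemma \ref{LD}, those
$\beta\in[-B,B]$ for which $|T_+(\alpha)|\ge0.2$ have measure
$O(B2^{-M/50})$. Once more $G\ll2^jQ^2B2^{-M/50}$, and (\ref{G}) follows.

Summing (\ref{G}) over $j$ and $Q$ gives the estimate we were seeking.
\begin{lemma}\label{thin}
In the case of Theorem 1, if $A$ is large enough, we have
\[\meas(\EE\cap\MM(R))\ll RN^{-1}L^{-10}\qquad(P\le R\le2N^{2/5}).\]
\end{lemma}

\section{Deduction of the Theorems}

We first show that, for either theorem,
\begin{equation}\label{exc}
\int_{\mm\cap\EE}|S(\alpha)|^2d\alpha\ll N/L.
\end{equation}

For Theorem 1 we use Vinogradov's estimate \cite[Theorem 3.1]{Vau}. If
$(a,q)=1$, $q\le N$ and $|\alpha-a/q|\le q^{-2}$, then
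\begin{equation}\label{Vin}
S(\alpha)\ll(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2})(\log N)^4.
\end{equation}
Suppose that $1\le R\le N^{2/5}$ and $\alpha\notin\MM(R)$. Dirichlet's
theorem provides a reduced fraction with $q\le N/R$ and
$|\alpha-a/q|\le R/(qN)$, and necessarily $q>R$. Thus
$|S(\alpha)|^2\ll N^2R^{-1}L^8$.

We cover $\mm$ by the complement of $\MM(N^{2/5})$ together with the $O(L)$
sets $\MM(2R)\setminus\MM(R)$, where $R=P,2P,4P,\ldots$ and $R\le N^{2/5}$.
By (\ref{three}) and Lemma \ref{LD} we have
$\meas\EE\ll2^{-0.6255L}\ll N^{-5/8}$. So the first set contributes
$O(N^{8/5-5/8}L^8)=O(N^{39/40}L^8)$ to (\ref{exc}). By Lemma \ref{thin},
each of the others contributes
\[\ll N^2R^{-1}L^8\cdot RN^{-1}L^{-10}=NL^{-2}.\]
This establishes (\ref{exc}) for Theorem 1.

For Theorem 2 we have $V=T^5$ and $0.725^5<0.201$, so Lemma \ref{LD} gives
$\meas\EE\ll2^{-0.5004L}\ll N^{-0.5003}$. Given $\alpha\in\mm$, write
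$\alpha=a/q+\beta$ with $(a,q)=1$, $q\le N^{1/2}$ and
$|\beta|\le q^{-1}N^{-1/2}$. Either $q>P$ or $|\beta|>P/(qN)$, and in both
cases $v(\beta)/q\ll N/P=N^{3/4}$. It follows from (\ref{GRH}) that
$S(\alpha)\ll N^{3/4+o(1)}$. The integral in (\ref{exc}) is therefore
$O(N^{0.9997+o(1)})$, which suffices.

On $\mm\cap\EE$ we now use (\ref{exc}) and the bound $|T^2V|\le1$. On the
rest of $\mm$ we use Lemma \ref{mean} and the bound $|V|\le0.201$. With
Lemma \ref{main} this gives
\[J\ge(2.9-0.201\times14.4)C_0N-O(N/L)=0.0056\,C_0N-O(N/L).\]
Hence $J>0$ for large even $N$, and both theorems will follow once Lemma
\ref{LD} is proved.

\section{Proof of Lemma 1}

Let $w>0$ be a constant. The function $f(y)=\log\cosh(w\sqrt y)$ is concave
for $y\ge0$, because $(\tanh z)/z$ decreases for $z>0$. Thus
$f(y)\le f(1)+f'(1)(y-1)$, where $0<f'(1)<w/2$. We apply this with
\[y=\frac{2\cos^22\pi x}{1+\lambda}=\frac{1+\cos4\pi x}{1+\lambda}.\]
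On setting $\tau=w\sqrt{2/(1+\lambda)}$ and $\omega=f'(1)/(1+\lambda)$, we
obtain
\[\log\cosh(\tau\cos2\pi x)\le\log\cosh w+\omega(\cos4\pi x-\lambda).\]
Equivalently, the function
\[g(x)=\frac{\exp\{\tau\cos2\pi x-\omega(\cos4\pi x-\lambda)\}}{\cosh w}\]
satisfies $g(x)+g(x+\frac12)\le2$. Hence
$\int_0^1g(x)F(2x)\,dx\le\int_0^1F(x)\,dx$ for every continuous $F\ge0$ of
period 1, and by induction
\begin{equation}\label{prod}
\int_0^1\prod_{0\le\nu<\ell}g(2^\nu x)\,dx\le1.
\end{equation}

Write $U(x)=\ell t_\ell(x)$, and put $\xi=\tau-\omega>0$ and
\[\theta=\tau\lambda-\log\cosh w
=w\lambda\sqrt{\frac2{1+\lambda}}-\log\cosh w.\]
Since $U(2x)=U(x)+O(1)$, the integrand in (\ref{prod}) is
$\exp\{\xi(\re U(x)-\lambda\ell)+\theta\ell+O(1)\}$. This proves the case
$\rho=1$ of the bound
\begin{equation}\label{rho}
\int_0^1\exp\{\xi(\re(\rho U(x))-\lambda\ell)\}\,dx\ll e^{-\theta\ell}
\qquad(|\rho|=1).
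\end{equation}
The general case follows from the expansion
\[\int_0^1\exp\{\xi\re(\rho U)\}\,dx=\sum_{m,n\ge0}
\frac{(\xi/2)^{m+n}}{m!\,n!}\rho^{m-n}\int_0^1U^m\overline U^{\,n}dx.\]
Each integral on the right counts the solutions of an equation, and so is
non-negative. The left side is therefore greatest at $\rho=1$.

As $|U|\le\ell$, for each $x$ there is an $\ell$-th root of unity $\rho$
with $\re(\rho U(x))\ge|U(x)|-\pi$. Summing (\ref{rho}) over these roots, we
find that
\[\mathcal{A}=\{x\bmod 1:\ |U(x)|\ge\lambda\ell-\pi\}\]
has measure $O(\ell e^{-\theta\ell})$. We choose $w$ as follows.
\[\begin{array}{l|l|l|l}
\lambda&w&\theta&E\log2\\ \hline
0.2&0.2&0.0317\ldots&0.0138\ldots\\
0.725&1&0.34687\ldots&0.34685\ldots\\
0.83&1&0.43391\ldots&0.43356\ldots
\end{array}\]
In each row $\theta>E\log2$, so that $\meas\mathcal{A}\ll2^{-E\ell}$. This
contains the first assertion of the lemma.

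For the second, observe that $|U'|\le2\pi2^\ell\le2\pi H$. If
$|t_\ell(x)|\ge\lambda$, the open interval of length $1/H$ centred at $x$
therefore lies in $\mathcal{A}$. For the points of an $H^{-1}$-spaced set
these intervals are disjoint, so their number is at most
$H\meas\mathcal{A}\ll H2^{-E\ell}$, as required.

\begin{thebibliography}{99}

\bibitem{BH} R.C. Baker and G. Harman, Diophantine approximation by prime
numbers, {\it J. London Math. Soc. (2)}, 25 (1982), 201--215.

\bibitem{Bou} J. Bourgain, Prescribing the binary digits of primes, II,
{\it Israel J. Math.}, 206 (2015), 165--182.

\bibitem{Gal} P.X. Gallagher, Primes and powers of 2, {\it Invent. Math.},
29 (1975), 125--142.

\bibitem{Gol} D.A. Goldston, On Hardy and Littlewood's contribution to the
Goldbach conjecture, {\it Proceedings of the Amalfi Conference on Analytic
Number Theory}, (Univ. Salerno, 1992), 115--155.

\bibitem{HR} H. Halberstam and H.-E. Richert, {\it Sieve methods},
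(Academic Press, London, 1974).

\bibitem{HP} D.R. Heath-Brown and J.-C. Puchta, Integers represented as a
sum of primes and powers of two, {\it Asian J. Math.}, 6 (2002), 535--565.

\bibitem{JT} D.R. Johnston and T. Trudgian, An update on the
Linnik--Goldbach problem, arXiv:2605.17825.

\bibitem{LL} H. Li and Z. Liu, 6 powers of 2 in the Linnik--Goldbach
problem, arXiv:2610.15784.

\bibitem{Lin} Yu.V. Linnik, Addition of prime numbers with powers of one and
the same number, {\it Mat. Sbornik N.S.}, 32(74) (1953), 3--60.

\bibitem{LLW} J.Y. Liu, M.-C. Liu and T.Z. Wang, The number of powers of 2
in a representation of large even integers (II), {\it Sci. China Ser. A},
41 (1998), 1255--1271.

\bibitem{May} J. Maynard, Primes with restricted digits, {\it Invent.
Math.}, 217 (2019), 127--218.

\bibitem{OA} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$, preprint (2026), github.com/openai/math.

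\bibitem{PR1} J. Pintz and I.Z. Ruzsa, On Linnik's approximation to
Goldbach's problem, I, {\it Acta Arith.}, 109 (2003), 169--194.

\bibitem{PR2} J. Pintz and I.Z. Ruzsa, On Linnik's approximation to
Goldbach's problem, II, {\it Acta Math. Hungar.}, 161 (2020), 569--582.

\bibitem{PT} D.J. Platt and T.S. Trudgian, Linnik's approximation to
Goldbach's conjecture, and other problems, {\it J. Number Theory}, 153
(2015), 54--62.

\bibitem{RS} J.B. Rosser and L. Schoenfeld, Approximate formulas for some
functions of prime numbers, {\it Illinois J. Math.}, 6 (1962), 64--94.

\bibitem{Vau} R.C. Vaughan, {\it The Hardy--Littlewood method}, 2nd edition,
(Cambridge University Press, 1997).

\end{thebibliography}

\end{document}
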